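\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\sL}{\mathscr L}
\newcommand{\sK}{\mathscr K}
\newcommand{\sD}{\mathscr D}
\newcommand{\sF}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
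\allowdisplaybreaks

\begin{document}

\title[When the non-local superposition principle holds]{A necessary and sufficient condition for the superposition principle for non-local Fokker-Planck operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which probability solutions of a non-local Fokker-Planck equation with Borel coefficients are the time marginals of a solution to the martingale problem. Every solution has such a representation on the one-point compactification of $\R^d$. It has one in $\R^d$ if and only if it is an increasing limit of compactly supported subsolutions. All its representations stay in $\R^d$ if and only if it admits a Lyapunov function in an integrated sense. It follows that the uniform growth condition of R\"ockner, Xie and Zhang can be replaced by one-sided integrability with respect to the solution, and we find the optimal weights. For time-changed fractional Laplacians the criterion becomes explicit, and we apply it to fractional porous media equations.
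\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Denote by $\cP(\R^d)$ the set of probability measures on $\R^d$, with the topology of weak convergence. For $(t,x)\in\R_+\times\R^d$, let $a_t(x)$ be a symmetric non-negative definite matrix, $b_t(x)$ a vector and $\nu_{t,x}$ a L\'evy measure, all Borel in $(t,x)$. Fix $\ell\in(0,1]$ and put
\begin{align}\label{L}
\begin{split}
\sL_tf(x):={}&\tr\big(a_t(x)\nabla^2f(x)\big)+b_t(x)\cdot\nabla f(x)\\
&+\int_{\R^d}\big(f(x+z)-f(x)-\one_{|z|\leq\ell}\,z\cdot\nabla f(x)\big)\nu_{t,x}(\dif z).
\end{split}
\end{align}
Under suitable integrability, the marginals of a solution to the martingale problem for $\sL_t$ satisfy the Fokker-Planck equation (FPE)
\begin{align}\label{FPE}
\partial_t\mu_t=\sL_t^*\mu_t.
\end{align}
The superposition principle is the converse assertion, that a given solution of \eqref{FPE} arises in this way.

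In the local case $\nu=0$ the principle is due to Ambrosio \cite{Am} for $a=0$, to Figalli \cite{Fi} for bounded coefficients, and to Trevisan \cite{Tr} for coefficients that are integrable with respect to $\mu_t(\dif x)\dif t$. Bogachev, R\"ockner and Shaposhnikov \cite{BRS} weakened the last assumption to
\begin{align}\label{cBRS}
\int_0^T\!\!\int_{\R^d}\frac{|a_t(x)|+|\langle x,b_t(x)\rangle|}{(1+|x|)^2}\,\mu_t(\dif x)\dif t<\infty.
\end{align}
They also observed that the principle fails without some global hypothesis. Later work treats domains and Lyapunov conditions on the drift \cite{KS}, potential terms \cite{BKRRS}, and the strong Markov property of the representation \cite{BCR}.

Less is known for operators with jumps. Fournier and Xu \cite{FX} considered uncompensated jumps and solutions with a first moment. R\"ockner, Xie and Zhang \cite{RXZ} proved the principle for \eqref{L} under the condition
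\begin{align}\label{cRXZ}
\sup_{t,x}\bigg[\frac{|a_t(x)|+\int_{|z|<\ell}|z|^2\nu_{t,x}(\dif z)}{1+|x|^2}+\frac{|b_t(x)|}{1+|x|}+\int_{|z|\geq\ell}\!\log\Big(1+\frac{|z|}{1+|x|}\Big)\nu_{t,x}(\dif z)\bigg]<\infty.
\end{align}
In contrast to \eqref{cBRS}, this bound is uniform in $(t,x)$. It also requires a logarithmic moment, which excludes some L\'evy processes. Larsson and Long \cite{LL} point out that no non-local result under mere integrability was available.

All these conditions are only sufficient. In this paper we give one that is also necessary. To our knowledge it is new for local operators as well.

\subsection{Superposition principle without growth conditions}

We ask of a solution only what is needed to write down the equation.

\begin{definition}[Weak solution]\label{DefW}
A continuous curve $\mu:\R_+\to\cP(\R^d)$ is a weak solution of \eqref{FPE} if, for all $f\in C_c^2(\R^d)$ and $t\geq0$,
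\begin{align}\label{ID}
\int_0^t\mu_s(|\sL_sf|)\dif s<\infty,\qquad \mu_t(f)=\mu_0(f)+\int_0^t\mu_s(\sL_sf)\dif s.
\end{align}
\end{definition}

This class contains the weak solutions of \cite{RXZ}, by \cite[Remark 1.2]{RXZ}.

Let $\widehat\R^d:=\R^d\cup\{\infty\}$ be the one-point compactification. We write $\D$ and $\widehat\D$ for the Skorokhod spaces of c\`adl\`ag paths from $\R_+$ to $\R^d$ and to $\widehat\R^d$. The canonical process is $X$, and we use its right-continuous natural filtration. We identify $\D$ with the set of paths in $\widehat\D$ that are bounded in $\R^d$ on bounded time intervals. For $f\in C_c^2(\R^d)$ we set $f(\infty)=\sL_tf(\infty)=0$.

\begin{definition}[Martingale problem]\label{DefM}
A measure $\Pp\in\cP(\widehat\D)$ is an \emph{extended martingale solution} if
\begin{align}\label{Mf}
M^f_t:=f(X_t)-f(X_0)-\int_0^t\sL_sf(X_s)\dif s
\end{align}
is a $\Pp$-martingale for each $f\in C_c^2(\R^d)$. It is a \emph{martingale solution} if moreover $\Pp(\D)=1$. We say that $\Pp$ \emph{represents} $\mu$ if $\Pp\circ X_t^{-1}=\mu_t$ for all $t\geq0$.
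\end{definition}

An extended solution that represents $\mu$ may reach $\infty$ and come back, but it spends no time there.

\begin{definition}[Exhaustion]\label{DefE}
An exhaustion of a weak solution $\mu$ is a sequence of Borel curves of non-negative measures $(\mu_t^k)_{t\geq0}$, $k\in\N$, with the following properties.
\begin{enumerate}[(i)]
\item For every $t\geq0$, $\mu_t^k\leq\mu_t^{k+1}\leq\mu_t$ and $\lim_k\mu_t^k(\R^d)=1$.
\item Each $\mu_t^k$ is concentrated on a compact set $K_k$ that does not depend on $t$.
\item For all $s\leq t$ and $0\leq f\in C_c^2(\R^d)$,
\begin{align}\label{SUB}
\mu_t^k(f)\leq\mu_s^k(f)+\int_s^t\mu_r^k(\sL_rf)\dif r.
\end{align}
\end{enumerate}
\end{definition}

Our main theorem makes no assumption on the coefficients beyond measurability.

\begin{theorem}[Superposition principle]\label{Main}
Let $\mu$ be a weak solution of \eqref{FPE}.
\begin{enumerate}[\rm(I)]
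\item There is an extended martingale solution that represents $\mu$.
\item There is a martingale solution that represents $\mu$ if and only if $\mu$ has an exhaustion.
\end{enumerate}
\end{theorem}

The next theorem gives a criterion in terms of test functions and says exactly what it characterizes. Put $\sK:=\partial_t+\sL_t$. Note that for a non-negative $C^2$ function, \eqref{L} is well defined with values in $(-\infty,+\infty]$.

\begin{theorem}[Lyapunov criterion]\label{Lyap}
For a weak solution $\mu$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item For every $T>0$ there is a non-negative $V\in C^{1,2}([0,T]\times\R^d)$ with
$$
\lim_{|x|\to\infty}\inf_{t\leq T}V(t,x)=\infty,\qquad\int_0^T\mu_t\big((\sK V)^+\big)\dif t<\infty.
$$
\item Every extended martingale solution that represents $\mu$ is a martingale solution.
\item Every Borel curve of measures $0\leq\mu_t'\leq\mu_t$ that satisfies \eqref{ID} has constant total mass.
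\item For all $T,R,\eps>0$ there is $\zeta\in C_c^{1,2}([0,T]\times\R^d)$ with $0\leq\zeta\leq1$, $\zeta=1$ on $[0,T]\times B_R$, and $\int_0^T\mu_t((\sK\zeta)^-)\dif t<\eps$.
\end{enumerate}
If they hold, then $\mu$ is represented by a martingale solution.
\end{theorem}

It is natural to hope that a Lyapunov function exists whenever $\mu$ is represented by a martingale solution. This is false, so Theorem \ref{Lyap} cannot replace Theorem \ref{Main}(II).

\begin{example}\label{Circ}
Let $d=2$, $a=0$, $\nu=0$, and let $C_n$, $n\geq1$, be the unit circle centered at $(2n,0)$. On $C_n$ let $b$ be the clockwise tangent field of length $2^{n+1}\pi$. Put $b=0$ at the contact points and off the circles. Let $\mu_t$ give mass $2^{-n}$ to $C_n$, spread uniformly. Rotating each circle yields a martingale solution that represents $\mu$.

Now let $\gamma$ be the $1$-periodic integral curve in $\widehat\R^2$ that runs out to $\infty$ along the upper half circles and returns along the lower ones. If $U$ is uniform on $[0,1]$, then the law of $t\mapsto\gamma(t+U)$ is an extended martingale solution. It represents $\mu$ and gives no mass to $\D$. Thus (b) fails, and so does (a).
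\end{example}

\begin{remark}[Earlier ideas]\label{Credit}
We construct Markov chains with prescribed marginals from a resolvent and a convexity inequality. This idea is due to Echeverr\'ia \cite{Ec}; see also \cite[Theorem 4.9.17]{EK}. It was developed for forward equations by Bhatt and Karandikar \cite{BK}, Kurtz \cite{Ku}, and Kurtz and Stockbridge \cite{KSt}. Part (I) should be seen as a version of their results for merely measurable operators. For the continuity equation, a representation on the compactification was obtained by Ambrosio, Colombo and Figalli \cite{ACF}. The new ingredient, which gives part (II), is a monotone label carried by the chain. The equivalence of (c) and (d) is modeled on the invariance criterion of Stannat \cite{Sta} for elliptic operators with an infinitesimally invariant measure.
\end{remark}

\subsection{Conditions on the coefficients}

We measure the coefficients at $x$ on the scale $1+|x|$, as in non-explosion criteria based on the symbol (see \cite{Kuhn}). Define
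\begin{align*}
\hat b_t(x)&:=b_t(x)+\int_{\ell<|z|\leq1+|x|}z\,\nu_{t,x}(\dif z),\qquad D_t(x):=\frac{\langle x,\hat b_t(x)\rangle}{(1+|x|)^2},\\
Q_t(x)&:=\frac{|a_t(x)|}{(1+|x|)^2}+\int_{\R^d}\Big(1\wedge\frac{|z|^2}{(1+|x|)^2}\Big)\nu_{t,x}(\dif z),\\
H_t(x)&:=\int_{\R^d}\log^+\Big(\frac{|z|}{1+|x|}\Big)\nu_{t,x}(\dif z).
\end{align*}
The outward flux at radius $R$ is controlled by
$$
\sF^R_t(x):=\one_{|x|<R/2}\,\nu_{t,x}\big(\{z:|x+z|>R\}\big)+\one_{R/2\leq|x|\leq2R}\,\big(Q_t+D_t^+\big)(x).
$$

\begin{theorem}\label{Expl}
Let $\mu$ be a weak solution of \eqref{FPE}. Suppose that for every $T>0$ one of the following conditions holds.
\begin{enumerate}[\bf(H1)]
\item $\int_0^T\mu_t(Q_t+D_t^+)\dif t<\infty$, or $\int_0^T\mu_t(Q_t+D_t^-)\dif t<\infty$.
\item For some non-increasing $\vartheta:\R_+\to(0,\infty)$ with $\int_1^\infty\vartheta(r)\dif r/r=\infty$,
$$
\int_0^T\!\!\int_{\R^d}\vartheta(|x|)\big(Q_t+D_t^++H_t\big)(x)\mu_t(\dif x)\dif t<\infty.
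$$
\item $\liminf_{R\to\infty}\int_0^T\mu_t(\sF^R_t)\dif t=0$.
\end{enumerate}
Then {\rm(a)--(d)} hold, and $\mu$ is represented by a martingale solution.
\end{theorem}

\begin{remark}
(i) Since $1\wedge y\leq\log(1+y)/\log2$, condition \eqref{cRXZ} makes $Q+|D|$ bounded. Condition {\bf(H1)} replaces this bound by integrability, involves only one sign of the radial drift, and needs no moment of the large jumps.

(ii) For $\nu=0$, {\bf(H1)} is a one-sided form of \eqref{cBRS}. By {\bf(H2)}, it also suffices that $|a|+\langle x,b\rangle^+\leq C(1+|x|^2)\log(3+|x|)\log\log(3+|x|)$, for arbitrary $\mu_0$. The corresponding corollary in \cite{BRS} allows one logarithm and assumes a logarithmic moment of $\mu_0$.

(iii) For symmetric kernels, \cite{RXZ} also states a variant of \eqref{cRXZ} in which the last integral is taken over $|z|>1+|x|$ only. Here $\hat b=b$. So {\bf(H1)} covers this variant when $\int_{|z|\leq1+|x|}|z|^2\nu_{t,x}(\dif z)\leq C(1+|x|^2)$, as in the stable-like examples of \cite{RXZ}. Some control of these intermediate jumps is needed; see Remark \ref{Sym}.
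\end{remark}

The following example shows that {\bf(H2)} and {\bf(H3)} are sharp.

\begin{example}\label{Sharp}
Let $d=1$, $a=0$, $\nu=0$, $b(x)=1+x^2$ and $\mu_t(\dif x)=\dif x/(\pi(1+x^2))$. This is a weak solution. No martingale solution represents it: since $\sL\arctan=1$, Lemma \ref{Pre}(iii) below would give $\E(t\wedge\tau_k)\leq\pi$ for all $t$ and $k$, whereas $\tau_k\uparrow\infty$. On the other hand, $Q=H=0$ and
$$
|D(x)|\mu_t(\dif x)=\frac{|x|}{\pi(1+|x|)^2}\dif x.
$$
Hence the integral in {\bf(H3)} is bounded in $R$. Moreover, the double integral in {\bf(H2)} is finite for \emph{every} non-increasing $\vartheta$ with $\int_1^\infty\vartheta(r)\dif r/r<\infty$.
\end{example}

\subsection{Fractional porous media equation}

For $\alpha\in(0,2)$ let
$$
\Delta^{\alpha/2}f(x):=\mathrm{P.V.}\int_{\R^d}\big(f(x+z)-f(x)\big)|z|^{-d-\alpha}\dif z.
$$
For $\sL_t=\kappa_t(x)\Delta^{\alpha/2}$, the principle is obtained in \cite{RXZ} when $\kappa_t(x)\leq C(1+|x|)^\alpha$. For these operators we can decide exactly when it holds. The critical exponent turns out to be $d$.

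\begin{theorem}\label{Stable}
Let $\sL_t=\kappa_t(x)\Delta^{\alpha/2}$ with a Borel function $\kappa\geq0$, and let $\mu$ be a weak solution of \eqref{FPE}.
\begin{enumerate}[\rm(i)]
\item If $\alpha\geq d$, then $\mu$ is represented by a martingale solution.
\item If $\alpha<d$, then $\mu$ is represented by a martingale solution if and only if
\begin{align}\label{Rd}
\lim_{R\to\infty}\frac1{R^d}\int_0^T\!\!\int_{B_R}\kappa_t(x)\mu_t(\dif x)\dif t=0\quad\text{for all }T>0.
\end{align}
This is the case if $\kappa_t(x)\leq C(1+|x|)^d$, and the exponent $d$ cannot be increased.
\end{enumerate}
\end{theorem}

For $m>0$, consider the equation
\begin{align}\label{PME}
\partial_tu=\Delta^{\alpha/2}(u^m),\qquad u(0,\cdot)=\varphi.
\end{align}
We call a Borel function $u\geq0$ a probability solution of \eqref{PME} if $u(t,x)\dif x$ is a weak solution of \eqref{FPE} with $\kappa=u^{m-1}\one_{u>0}$.

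\begin{corollary}\label{CorPME}
A probability solution $u$ of \eqref{PME} is represented by a martingale solution for $u^{m-1}\one_{u>0}\Delta^{\alpha/2}$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $m\leq1$ or $\alpha\geq d$;
\item $u^m\in L^1([0,T]\times\R^d)$ for all $T>0$.
\end{enumerate}
For $m>1$, case {\rm(ii)} includes the $L^1$-energy solution of \cite{PQRV} started from any probability density $\varphi$.
\end{corollary}

In \cite{RXZ} this is proved for $m>1$ and bounded $\varphi$.

\medskip
Section 2 contains a representation theorem on compact spaces. Theorems \ref{Main} and \ref{Lyap} are deduced from it in Section 3. Sections 4 and 5 are devoted to Theorems \ref{Expl} and \ref{Stable}. The following notation is used throughout.
\begin{itemize}
\item $B_R$ is the open ball of radius $R$ about the origin, and $r^\pm:=\max(\pm r,0)$.
\item $C$ is a constant that may vary from line to line, and $C_R$ may depend on $R$.
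\item $\eta:\R_+\to[0,1]$ is smooth and non-increasing, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. We put $\chi_R(x):=\eta(|x|/R)$ and $\chi:=\chi_1$.
\item $\|g\|_T:=\int_0^T\mu_t(|g(t,\cdot)|)\dif t$, and $\tau_k:=\inf\{t\geq0:|X_t|>k\}$.
\end{itemize}

\section{Proof of Theorem \ref{Main}: Compact state spaces}

In this section $E$ is a compact metric space, and we make the following assumptions.
\begin{enumerate}[\bf(A)]
\item $\sD$ is a dense linear subspace of $C(E)$, and $\Phi(f_1,\dots,f_n)\in\sD$ whenever $f_1,\dots,f_n\in\sD$ and $\Phi\in C^2(\R^n)$.
\item $\sL$ is a linear map from $\sD$ to the real Borel functions on $\R_+\times E$. If $f\in\sD$ attains its maximum at $x$, then $\sL_tf(x)\leq0$ for all $t$.
\item $\mu$ is a continuous curve in $\cP(E)$ that satisfies \eqref{ID} for all $f\in\sD$.
\item $0\leq\mu^1\leq\mu^2\leq\dots\leq\mu$ are Borel curves of measures that satisfy \eqref{SUB} for all $0\leq f\in\sD$, and each $\mu^k_t$ is concentrated on a closed set $K_k$.
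\end{enumerate}
The choice $\mu^k\equiv0$ is always allowed in {\bf(D)}.

\begin{theorem}\label{Abs}
Under {\bf(A)--(D)}, there is a law $\Pp$ on the c\`adl\`ag paths in $E$ such that $\Pp\circ X_t^{-1}=\mu_t$ for all $t\geq 0$, $M^f$ is a martingale for all $f\in\sD$, and
\begin{align}\label{Cont}
\Pp\big(X_t\in K_k\text{ for all }t\in[q,q+1]\big)\geq\mu^k_{q+1}(E),\qquad k\geq1,\ q=0,1,\dots
\end{align}
\end{theorem}

It is enough to treat data that are frozen after time one:
\begin{align}\label{Frozen}
\sL_t=0,\qquad\mu_t=\mu_1,\qquad\mu^k_t=\mu^k_1\qquad\text{for }t>1,
\end{align}
and to obtain \eqref{Cont} for $q=0$. Indeed, let $\Pp^q$ be the law obtained for the data shifted by $q$ and then frozen. Given the path on $[0,q]$, let $(X_{q+t})_{t\in[0,1]}$ be distributed according to $\Pp^q$ conditioned to start at $X_q$. By induction $X_q$ has law $\mu_q$. So this piece has the same law as under $\Pp^q$, and it is conditionally independent of the past given $X_q$. The three assertions therefore carry over to the concatenated path.

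From now on we assume \eqref{Frozen}. Then $\sL f$ belongs to $L^1:=L^1(\R_+\times E,\mu_t(\dif x)\dif t)$ for all $f\in\sD$. The space $C(E)\times L^1$ is separable. We can thus choose a countable set $\sD_0=\{f_1,f_2,\dots\}\subset\sD$, stable under $f\mapsto f^2$, such that
\begin{align}\label{Core}
\{(f,\sL f):f\in\sD_0\}\ \text{ is dense in }\ \{(f,\sL f):f\in\sD\}\subset C(E)\times L^1.
\end{align}

\subsection{Discretization}

Let $F=(f_1,\dots,f_n)$, and let $\Phi\in C^2(\R^n)$ be convex. For fixed $x$, the function $\nabla\Phi(F(x))\cdot F-\Phi(F)$ attains its maximum at $x$. Hence {\bf(B)} gives
\begin{align}\label{Conv}
\sL_t\big(\Phi(F)\big)\geq\nabla\Phi(F)\cdot\sL_tF.
\end{align}
Also $\sL_t1=0$, so that $t\mapsto\mu^k_t(E)$ is non-increasing.

We use the following form of Strassen's theorem \cite{Str}; see \cite[Theorem 7.A.2]{SS}. The order on $\R^N$ is coordinatewise.

\begin{lemma}\label{Strassen}
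Let $p,p'\in\cP(\R^N)$ have finite first moments. Suppose that $p(\Psi)\leq p'(\Psi)$ for all convex non-decreasing $\Psi:\R^N\to\R$. Then there are random vectors $\xi$ and $\xi'$ with laws $p$ and $p'$ such that $\E(\xi'\mid\xi)\geq\xi$.
\end{lemma}

It suffices to check the hypothesis for smooth $\Psi$ with bounded gradient. Indeed, every convex non-decreasing $\Psi$ is an increasing limit of maxima of finitely many non-decreasing affine functions, and these maxima can be mollified.

Fix $n\in\N$ and put $h:=1/n$. Let $S_0:=0$, and let $S_i$ be the sum of the first $i$ terms of a sequence of independent exponential variables of mean $h$. We split $\mu$ into the layers
$$
\lambda^1:=\mu^1,\qquad\lambda^j:=\mu^j-\mu^{j-1}\quad(2\leq j\leq n),\qquad\lambda^{n+1}:=\mu-\mu^n.
$$
On $\R_+\times E\times\{1,\dots,n+1\}$ we define the probability measures
$$
\Pi_i(\dif r,\dif x,\{j\}):=\mathrm{Prob}(S_i\in\dif r)\,\lambda^j_r(\dif x),\qquad i\geq0.
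$$

\begin{lemma}\label{Chain}
There is a Markov chain $Z_i=(\Theta_i,Y_i,J_i)$, $i\geq0$, with natural filtration $(\cG_i)$, such that $Z_i$ has law $\Pi_i$, $J_i$ is non-decreasing in $i$, and
\begin{align}\label{DM}
f(Y_i)-h\sum_{p=1}^i\sL_{\Theta_p}f(Y_p)\ \text{ is a martingale for each }f\in\{f_1,\dots,f_n\}.
\end{align}
Moreover, for every Borel function $g\geq0$ on $\R_+\times E$,
\begin{align}\label{Occ}
h\sum_{i\geq1}\E\, g(\Theta_i,Y_i)=\int_0^\infty\mu_r(g(r,\cdot))\dif r.
\end{align}
\end{lemma}

\begin{proof}
The densities of $S_1,S_2,\dots$ add up to $1/h$, and $\sum_j\lambda^j=\mu$. So \eqref{Occ} holds as soon as $Z_i$ has law $\Pi_i$ for all $i$.

Let $F=(f_1,\dots,f_n)$ and $U(j):=(\one_{j>1},\dots,\one_{j>n})$. Define two maps into $\R^{3n}$ by
\begin{align*}
\xi(r,x,j)&:=\big(F(x),\,-F(x),\,U(j)\big),\\
\xi'(r,x,j)&:=\big((F-h\sL_rF)(x),\,-(F-h\sL_rF)(x),\,U(j)\big).
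\end{align*}
The first is bounded. The second is $\Pi_{i+1}$-integrable, since the density of $S_{i+1}$ is at most $1/h$. We claim that
\begin{align}\label{Order}
\Pi_i(\Psi\circ\xi)\leq\Pi_{i+1}(\Psi\circ\xi')
\end{align}
for all smooth, convex, non-decreasing $\Psi$ with bounded gradient.

The functions $\Phi_j(y):=\Psi(y,-y,U(j))$ are convex, and $\Phi_j\leq\Phi_{j+1}$. Put $\phi_j:=\Phi_j(F)\in\sD$ and
$$
G(t):=\sum_{j=1}^{n+1}\lambda^j_t(\phi_j),\qquad G_1(t):=\sum_{j=1}^{n+1}\lambda^j_t\big(\nabla\Phi_j(F)\cdot\sL_tF\big).
$$
Summation by parts gives
$$
G(t)=\mu_t(\phi_{n+1})-\sum_{k=1}^n\mu^k_t(\phi_{k+1}-\phi_k).
$$
We apply \eqref{ID} to the first term, and \eqref{SUB} to the non-negative functions $\phi_{k+1}-\phi_k$. Summing by parts again and using \eqref{Conv}, we get for $s\leq t$
$$
G(t)-G(s)\geq\int_s^t\sum_{j=1}^{n+1}\lambda^j_r(\sL_r\phi_j)\dif r\geq\int_s^tG_1(r)\dif r.
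$$
Here $G$ is bounded and $G_1\in L^1(\R_+)$. Since $S_{i+1}-S_i$ is exponential and independent of $S_i$,
$$
\E G(S_{i+1})-\E G(S_i)\geq\E\int_0^\infty G_1(S_i+r)e^{-r/h}\dif r=h\,\E G_1(S_{i+1}).
$$
By convexity, $\Phi_j(F-h\sL_rF)\geq\phi_j-h\nabla\Phi_j(F)\cdot\sL_rF$. Therefore
$$
\Pi_{i+1}(\Psi\circ\xi')\geq\E\big[G(S_{i+1})-hG_1(S_{i+1})\big]\geq\E G(S_i)=\Pi_i(\Psi\circ\xi),
$$
which is \eqref{Order}.

By Lemma \ref{Strassen}, there is a probability kernel $\pi_i$ on $\R^{3n}$ that carries $\Pi_i\circ\xi^{-1}$ to $\Pi_{i+1}\circ\xi'^{-1}$ and satisfies $\int y'\pi_i(y,\dif y')\geq y$ for $\Pi_i\circ\xi^{-1}$-almost all $y$. Start with $Z_0$ of law $\Pi_0$. Given $Z_i$, draw $y'$ from $\pi_i(\xi(Z_i),\cdot)$, and then draw $Z_{i+1}$ from the conditional law of $\Pi_{i+1}$ given $\xi'=y'$. Then $Z_{i+1}$ has law $\Pi_{i+1}$, and
$$
\E\big(\xi'(Z_{i+1})\mid\cG_i\big)\geq\xi(Z_i).
$$
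The first $2n$ coordinates of this inequality give \eqref{DM}. The last $n$ show that $J_i>k$ implies $J_{i+1}>k$ almost surely, for every $k\leq n$.
\end{proof}

We now set $X^n_t:=Y_{\lfloor t/h\rfloor}$. For $k\leq n$ we have
$$
\mathrm{Prob}(J_i\leq k)=\E\,\mu^k_{S_i}(E)\geq\mu^k_1(E).
$$
The events $\{J_i\leq k\}$ decrease in $i$, and $Y_i\in K_k$ almost surely on $\{J_i\leq k\}$. Consequently,
\begin{align}\label{ContN}
\mathrm{Prob}\big(X^n_t\in K_k\text{ for all }t\geq0\big)\geq\mu^k_1(E),\qquad k\leq n.
\end{align}

\subsection{Tightness}

\begin{lemma}\label{Tight}
The laws of $X^n$, $n\in\N$, are tight in the Skorokhod topology.
\end{lemma}

\begin{proof}
The space $E$ is compact and $\sD_0$ is dense in $C(E)$. By \cite[Theorem 3.9.1]{EK}, it suffices to show that the bounded real processes $f(X^n)$ are tight for each $f\in\sD_0$. We use Aldous' criterion \cite[Theorem VI.4.5]{JS}.

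Let $n$ be so large that $f,f^2\in\{f_1,\dots,f_n\}$. Let $\sigma\leq\tau\leq\sigma+\delta$ be bounded stopping times of $(\cG_{\lfloor t/h\rfloor})_{t\geq0}$. Then $I:=\lfloor\sigma/h\rfloor$ and $I':=\lfloor\tau/h\rfloor$ are $(\cG_i)$-stopping times, and $h(I'-I)\leq\delta+h$. Put
$$
\Xi:=|\sL(f^2)|+2\|f\|_\infty|\sL f|\in L^1.
$$
By \eqref{DM}, optional stopping and \eqref{Occ}, for every $N>0$,
\begin{align*}
\E\big|f(X^n_\tau)-f(X^n_\sigma)\big|^2&=\E\Big[h\sum_{p=I+1}^{I'}\big(\sL_{\Theta_p}(f^2)(Y_p)-2f(Y_I)\sL_{\Theta_p}f(Y_p)\big)\Big]\\
&\leq N(\delta+h)+\|\Xi\one_{\Xi>N}\|_{L^1}.
\end{align*}
Letting $n\to\infty$, $\delta\to0$ and $N\to\infty$, in this order, we obtain Aldous' condition.
\end{proof}

\subsection{Limits}

\begin{proof}[Proof of Theorem \ref{Abs}]
Let $\Pp$ be the weak limit of the laws of $X^n$ along a subsequence. The paths that stay in $K_k$ form a closed set, so \eqref{ContN} gives \eqref{Cont} for $q=0$.

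Let $\mathcal T$ be the set of times at which $X$ is $\Pp$-almost surely continuous. Its complement is countable. We have $\E|S_i-ih|^2=ih^2$, and $\mu$ is continuous. Hence the law $\E\,\mu_{S_{\lfloor t/h\rfloor}}$ of $X^n_t$ converges to $\mu_t$. Thus $\Pp\circ X_t^{-1}=\mu_t$ for $t\in\mathcal T$, and for all $t$ by right continuity.

Fix $f\in\sD_0$ and $s<t$ in $\mathcal T$. Let $\psi$, with $|\psi|\leq1$, be a continuous function of the values of the path at finitely many times in $\mathcal T\cap[0,s]$. Given $\eps>0$, choose $g\in C_c(\R_+\times E)$ with $\|\sL f-g\|_{L^1}<\eps$. By \eqref{DM} and \eqref{Occ}, for large $n$,
$$
\bigg|\E\Big[\psi(X^n)\Big(f(X^n_t)-f(X^n_s)-h\sum_{p=\lfloor s/h\rfloor+1}^{\lfloor t/h\rfloor}g(\Theta_p,Y_p)\Big)\Big]\bigg|\leq\eps.
$$
The function $g$ is bounded and uniformly continuous, and $\E|\Theta_p-ph|^2\leq th$ for $p\leq t/h$. So the last sum, with its factor $h$, differs from $\int_s^tg(r,X^n_r)\dif r$ by a term that tends to zero in mean. This integral is a bounded continuous functional of the path. Passing to the limit, we find
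$$
\bigg|\E^{\Pp}\Big[\psi(X)\Big(f(X_t)-f(X_s)-\int_s^tg(r,X_r)\dif r\Big)\Big]\bigg|\leq\eps.
$$
Since $\Pp$ has marginals $\mu_r$, replacing $g$ by $\sL f$ changes the left side by at most $\eps$. Hence
$$
\E^\Pp\big[\psi(X)(M^f_t-M^f_s)\big]=0.
$$
By \eqref{Core}, this holds for all $f\in\sD$. The process $M^f$ is right-continuous and $\sup_t|M^f_t|$ is integrable. A monotone class argument now shows that $M^f$ is a martingale for the right-continuous natural filtration.
\end{proof}

\begin{remark}
Theorem \ref{Abs} also applies to equations on an open set $O\subset\R^d$, with $E=O\cup\{\infty\}$. A potential $c\leq0$ is included by adding $c_t(x)(f(x)-f(\infty))$ to the operator. A vaguely continuous sub-probability solution is included by placing the missing mass at $\infty$.
\end{remark}

\section{Proof of Theorems \ref{Main} and \ref{Lyap}}

\subsection{Exhaustions}

\begin{proof}[Proof of Theorem \ref{Main}]
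Take $E=\widehat\R^d$ and $\sD=\R+C_c^2(\R^d)$, and set $\sL_tf(\infty)=0$ for $f\in\sD$. Conditions {\bf(A)} and {\bf(C)} are clear. At a global maximum point of $f$ in $\R^d$, each of the three terms in \eqref{L} is non-positive, which gives {\bf(B)}. Part (I) is therefore Theorem \ref{Abs} with $\mu^k\equiv0$.

Suppose that $(\mu^k)$ is an exhaustion. Let $0\leq f\in\sD$, and choose $M$ with $K_k\subset B_M$. The function $f\chi_M-f$ is non-positive and vanishes on $B_M$. So $\sL_r(f\chi_M)\leq\sL_rf$ on $K_k$, and \eqref{SUB} for $f\chi_M$ implies \eqref{SUB} for $f$. Thus {\bf(D)} holds. Letting $k\to\infty$ in \eqref{Cont}, we see that $X$ is almost surely bounded on each interval $[q,q+1]$. That is, $\Pp(\D)=1$.

Conversely, let $\Pp$ be a martingale solution that represents $\mu$, and put
$$
\mu^k_t(A):=\Pp(X_t\in A,\ t<\tau_k).
$$
Since $\tau_k\uparrow\infty$, properties (i) and (ii) of Definition \ref{DefE} hold, with $K_k=\overline{B_k}$. For $f\geq0$ and $s\leq t$,
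$$
f(X_t)\one_{t<\tau_k}-f(X_s)\one_{s<\tau_k}\leq f(X_{t\wedge\tau_k})-f(X_{s\wedge\tau_k}).
$$
For $f\in C_c^2(\R^d)$, the right side has expectation $\int_s^t\mu^k_r(\sL_rf)\dif r$ by optional stopping. This proves \eqref{SUB}.
\end{proof}

\subsection{Test functions}

Let $\sD_T:=\R+C_c^{1,2}([0,T]\times\R^d)$. For $u,v\in\sD_T$ put
\begin{align*}
\Gamma(u,v)&:=\sK(uv)-u\sK v-v\sK u\\
&\phantom{:}=2\langle a\nabla u,\nabla v\rangle+\int_{\R^d}\big(u(\cdot+z)-u\big)\big(v(\cdot+z)-v\big)\nu(\dif z).
\end{align*}
At each point, $\Gamma$ is a non-negative symmetric bilinear form. For $R\geq1$ we also put
$$
\Lambda^R_t(x):=\one_{B_{2R}}(x)\Big(|a_t(x)|+|b_t(x)|+\int_{\R^d}(1\wedge|z|^2)\nu_{t,x}(\dif z)\Big)+\one_{B_{2R}^c}(x)\nu_{t,x}(B_R-x).
$$

\begin{lemma}\label{Pre}
Let $\mu$ be a weak solution, and let $\Pp$ be an extended martingale solution that represents it.
\begin{enumerate}[\rm(i)]
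\item $\|\Lambda^R\|_T<\infty$ for all $R\geq1$ and $T>0$.
\item For $u\in\sD_T$ we have $\|\sK u\|_T<\infty$, and $u(t,X_t)-\int_0^t\sK u(s,X_s)\dif s$ is a martingale on $[0,T]$. In particular,
\begin{align}\label{IDT}
\int_0^T\mu_t(\sK u)\dif t=\mu_T(u(T,\cdot))-\mu_0(u(0,\cdot)).
\end{align}
\item If $\Pp(\D)=1$ and $f\in C^2(\R^d)$ is bounded, then $M^f_{t\wedge\tau_k}$ is a martingale for each $k\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F=(F_0,\dots,F_d):=(\chi_{3R},x_1\chi_{3R},\dots,x_d\chi_{3R})$, and let $x\in B_{2R}$. If $|x+z|\leq6R$, then $|z|\leq(1+6R)|F(x+z)-F(x)|$. Otherwise $|F(x+z)-F(x)|\geq1$. Hence, on $B_{2R}$,
$$
\tr a+\int(1\wedge|z|^2)\nu(\dif z)\leq C_R\sum_{i=0}^d\Gamma(F_i,F_i),\qquad|b_i|\leq|\sL F_i|+C_R\,\nu(|z|>\ell).
$$
Outside $B_{2R}$ we have $\nu_{t,x}(B_R-x)\leq\sL_t\chi_R(x)$. So (i) follows from \eqref{ID}.

(ii) If $u(t,x)=\theta(t)f(x)$, the assertion follows by integration by parts. A general $u\in C_c^{1,2}$ is a limit in the $C^{1,2}$ norm of finite sums of such products, all supported in one set $[0,T]\times B_R$. For functions $v$ with this support, Taylor's formula gives $|\sK v|\leq C\|v\|_{C^{1,2}}(1+\Lambda^R)$. By (i) we can pass to the limit.

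(iii) The assertion holds for $f\chi_M$. For $|x|\leq k$ and $M\geq k+1$,
$$
|\sL_t(f-f\chi_M)(x)|\leq\|f\|_\infty\,\nu_{t,x}(|z|>M-k)\leq\|f\|_\infty\Lambda^k_t(x).
$$
The middle term tends to zero as $M\to\infty$, and dominated convergence applies.
\end{proof}

\subsection{Lyapunov functions}

\begin{proof}[Proof of Theorem \ref{Lyap}]
The last assertion follows from (b) and Theorem \ref{Main}(I). We prove (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(a).

\medskip\noindent{\bf (a)$\Rightarrow$(b).}
Let $\Pp$ be an extended martingale solution that represents $\mu$. Let $\theta_N\in C^2(\R_+)$ be concave and non-decreasing, with $\theta_N(r)=r$ for $r\leq N$ and $\theta_N$ constant on $[N+1,\infty)$. This constant is larger than $N$. Then $V_N:=\theta_N(V)$ belongs to $\sD_T$. By concavity and $0\leq\theta_N'\leq1$, we have $\sK V_N\leq(\sK V)^+$.

Put $\sigma:=T\wedge\inf\{t\leq T:V_N(t,X_t)>N\}$, and let $A$ be the event that $X$ is not bounded on $[0,T]$. On $A$ we have $V_N(\sigma,X_\sigma)\geq N$. Lemma \ref{Pre}(ii) and optional stopping give
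$$
N\,\Pp(A)\leq\mu_0\big(V(0,\cdot)\wedge(N+1)\big)+\|(\sK V)^+\|_T.
$$
Dividing by $N$ and letting $N\to\infty$, we get $\Pp(A)=0$.

\medskip\noindent{\bf (b)$\Rightarrow$(c).}
Let $\widetilde\sL_t$ be the operator on $\R^d\times\R$ that acts as $\sL_t$ in the first variable. It is again of the form \eqref{L}, and
$$
\tilde\mu_t:=\mu_t'\otimes\delta_0+(\mu_t-\mu_t')\otimes\delta_1
$$
is a weak solution for it. Note that $\tilde\mu$ is continuous, because it is a vaguely continuous curve of probability measures. By Theorem \ref{Main}(I), $\tilde\mu$ is represented by an extended martingale solution $\widetilde\Pp$.

By right continuity, the paths lie almost surely in the closed set $(\R^d\times\{0,1\})\cup\{\infty\}$. On this set the projection $(x,y)\mapsto x$, $\infty\mapsto\infty$, is continuous. Testing with the functions $f(x)\eta(|y|)$, we see that the projected law is an extended martingale solution that represents $\mu$. By (b) the projected paths are locally bounded, so $\widetilde\Pp$ is a martingale solution.

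Let $J$ be the last coordinate of the path. The function $y\eta(|y|)$ is annihilated by $\widetilde\sL_t$. So Lemma \ref{Pre}(iii) gives $\widetilde\E J_{t\wedge\tau_k}=\widetilde\E J_0$. Letting $k\to\infty$, we conclude that $\mu'_t(\R^d)=1-\widetilde\E J_t$ does not depend on $t$.

\medskip\noindent{\bf (c)$\Rightarrow$(d).}
Fix $T>0$ and an extended martingale solution $\Pp$ that represents $\mu$.

\smallskip\emph{Step 1.} We show that there are $u_n\in C_c^{1,2}([0,T]\times\R^d)$ with
\begin{align}\label{un}
\eps_n:=\mu_T(|u_n(T,\cdot)-1|)+\|\sK u_n\|_T\to0.
\end{align}
Suppose that $p$ and $q$ are Borel functions with $|p|,|q|\leq1$ and
\begin{align}\label{Ann}
\mu_T\big(p\,u(T,\cdot)\big)=\int_0^T\mu_t(q_t\sK u)\dif t\qquad\text{for all }u\in C_c^{1,2}([0,T]\times\R^d).
\end{align}
By the Hahn-Banach theorem in $L^1(\mu_T)\times L^1(\mu_t(\dif x)\dif t)$, it suffices to prove that $\mu_T(p)=0$.

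For $f\in C_c^2(\R^d)$ and $t\leq T$, put $\lambda_t(f):=\int_0^t\mu_s(q_s\sL_sf)\dif s$. Taking $u=\theta(t)f(x)$ in \eqref{Ann} and integrating by parts, we obtain
$$
\theta(T)\big(\mu_T(pf)-\lambda_T(f)\big)=\int_0^T\theta'(t)\big(\mu_t(q_tf)-\lambda_t(f)\big)\dif t.
$$
Since $\theta(T)$ and $\theta'$ can be prescribed independently, $\lambda_T(f)=\mu_T(pf)$ and $\lambda_t(f)=\mu_t(q_tf)$ for almost all $t$. By continuity, $|\lambda_t(f)|\leq\mu_t(|f|)$ for all $t\leq T$. Thus $\lambda_t$ is a signed measure with $|\lambda_t|\leq\mu_t$. Moreover $\lambda_0=0$, $\lambda_T=p\mu_T$, and $\lambda_t=q_t\mu_t$ for almost all $t$. In particular $\lambda$ satisfies the identity in \eqref{ID} on $[0,T]$.

For $t>T$ define $\lambda_t(f):=\E^\Pp[p(X_T)f(X_t)]$. By the martingale property, $\lambda$ satisfies this identity for all $t$, and still $|\lambda_t|\leq\mu_t$. Now (c), applied to $\mu':=(\mu+\lambda)/2$, yields $\mu_T(p)=\lambda_T(\R^d)=\lambda_0(\R^d)=0$. This proves \eqref{un}.

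By Lemma \ref{Pre}(ii), $u_n(t,X_t)$ is the conditional expectation at time $t$ of $u_n(T,X_T)-\int_t^T\sK u_n(s,X_s)\dif s$. Hence
\begin{align}\label{un2}
\sup_{t\leq T}\mu_t(|u_n(t,\cdot)-1|)\leq\eps_n.
\end{align}

\smallskip\emph{Step 2.} We turn the $u_n$ into cut-off functions. Let $\gamma\in C^2(\R)$ be convex and Lipschitz. By \eqref{Conv}, $(\sK\gamma(u_n))^-\leq\|\gamma'\|_\infty|\sK u_n|$. Using $|r|=r+2r^-$, \eqref{IDT} and \eqref{un2}, we find
$$
\|\sK\gamma(u_n)\|_T\leq\mu_T\big(\gamma(u_n(T,\cdot))\big)-\mu_0\big(\gamma(u_n(0,\cdot))\big)+2\|\gamma'\|_\infty\eps_n\leq4\|\gamma'\|_\infty\eps_n.
$$
Let $\beta:\R\to[0,1]$ be smooth, with $\beta=1$ on $(-\infty,0]$ and $\beta=0$ on $[1,\infty)$. It is a difference of two such functions $\gamma$. Hence $w_n:=\beta(u_n)\in\sD_T$ satisfies
$$
\|\sK w_n\|_T\to0,\qquad\sup_{t\leq T}\mu_t(w_n(t,\cdot))\to0.
$$
By \eqref{IDT} applied to $w_n^2$,
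$$
\|\Gamma(w_n,w_n)\|_T\leq\mu_T(w_n(T,\cdot)^2)+2\|\sK w_n\|_T\to0.
$$

Put $\zeta_n:=1-(1-\chi_R)w_n$. This function takes values in $[0,1]$, equals $1$ on $[0,T]\times B_R$, and has compact support. Moreover,
$$
\sK\zeta_n=-(1-\chi_R)\sK w_n+w_n\sL\chi_R+\Gamma(\chi_R,w_n).
$$
The first term tends to zero in $\|\cdot\|_T$. So does the second, by dominated convergence, and the third, because
$$
\|\Gamma(\chi_R,w_n)\|_T^2\leq\|\Gamma(\chi_R,\chi_R)\|_T\,\|\Gamma(w_n,w_n)\|_T.
$$
This proves (d).

\medskip\noindent{\bf (d)$\Rightarrow$(a).}
Let $\zeta_k$ be given by (d) with $R=k$ and $\eps=2^{-k}$, and put $V:=\sum_{k\geq1}(1-\zeta_k)$. The sum is locally finite, and $V\geq n$ outside the supports of $\zeta_1,\dots,\zeta_n$. At a given point $x$, the terms with $k>|x|$ contribute to $\sK V$ only through the integral of the non-negative function $1-\zeta_k(t,x+z)$. By monotone convergence, $\sK V=-\sum_k\sK\zeta_k$. Hence $\|(\sK V)^+\|_T\leq\sum_k\|(\sK\zeta_k)^-\|_T\leq1$.
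\end{proof}

\section{Proof of Theorem \ref{Expl}}

By Theorem \ref{Lyap}(d), it is enough to show that
\begin{align}\label{Goal}
\liminf_{R\to\infty}\|(\sL\chi_R)^-\|_T=0.
\end{align}

\begin{lemma}\label{Cut}
There is a constant $C$, depending only on $d$ and $\eta$, such that for $R\geq2$,
$$
(\sL_t\chi_R)^-\leq C\sF^R_t,\qquad(\sL_t\chi_R)^+\leq C\one_{B_R^c}(Q_t+D_t^-).
$$
\end{lemma}

\begin{proof}
Formula \eqref{L} remains valid when $b$ and $\ell$ are replaced by $\hat b$ and $1+|x|$. Let $R/2\leq|x|\leq4R$. Then $\|\nabla^2\chi_R\|_\infty\leq C(1+|x|)^{-2}$, and Taylor's formula gives
$$
|\sL_t\chi_R(x)-\hat b_t(x)\cdot\nabla\chi_R(x)|\leq CQ_t(x).
$$
Furthermore, $\hat b_t(x)\cdot\nabla\chi_R(x)=-c\,D_t(x)$, where
$$
0\leq c:=-\eta'(|x|/R)\frac{(1+|x|)^2}{R|x|}\leq C.
$$
In this region we therefore have
$$
-C(Q_t+D_t^+)\leq\sL_t\chi_R\leq C(Q_t+D_t^-).
$$

If $|x|<R$, then
$$
0\geq\sL_t\chi_R(x)=\int\big(\chi_R(x+z)-1\big)\nu_{t,x}(\dif z)\geq-\nu_{t,x}(|x+z|>R).
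$$
If $|x|>2R$, then $\sL_t\chi_R(x)=\int\chi_R(x+z)\nu_{t,x}(\dif z)\geq0$. For $|x|>4R$ this integral is at most $\nu_{t,x}(|z|\geq|x|/2)\leq16Q_t(x)$. These bounds together give both estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Expl}]
Under {\bf(H3)}, \eqref{Goal} is immediate from Lemma \ref{Cut}.

Assume the first alternative of {\bf(H1)}. If $R\geq2$, $|x|<R/2$ and $|x+z|>R$, then $|z|>(1+|x|)/2$. Hence $\sF^R\leq4(Q+D^+)$. Also $\sF^R\to0$ pointwise, so {\bf(H3)} follows by dominated convergence.

Under the second alternative, Lemma \ref{Cut} gives $\|(\sL\chi_R)^+\|_T\to0$. By \eqref{ID},
$$
\|(\sL\chi_R)^+\|_T-\|(\sL\chi_R)^-\|_T=\mu_T(\chi_R)-\mu_0(\chi_R)\to0,
$$
and \eqref{Goal} follows.

Finally assume {\bf(H2)}. With $y:=|z|/(1+|x|)$ we have
$$
\int_2^\infty\one_{2|x|<R<|x+z|}\frac{\dif R}R=\log^+\frac{|x+z|}{2\max(|x|,1)}\leq\log^+\big(\tfrac12+y\big)\leq2(1\wedge y^2)+\log^+y.
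$$
Also $\int_2^\infty\one_{R/2\leq|x|\leq2R}\,\dif R/R\leq\log4$. Since $\sF^R_t(x)=0$ unless $2R\geq|x|$, and $\vartheta$ is non-increasing,
$$
\int_2^\infty\sF^R_t(x)\,\vartheta(2R)\frac{\dif R}R\leq C\vartheta(|x|)\big(Q_t+D_t^++H_t\big)(x).
$$
Thus $\int_2^\infty\|\sF^R\|_T\,\vartheta(2R)\dif R/R<\infty$. As $\int_2^\infty\vartheta(2R)\dif R/R=\infty$, we obtain {\bf(H3)}.
\end{proof}

\begin{remark}\label{Sym}
Symmetry alone does not allow one to ignore the jumps with $\ell<|z|\leq1+|x|$. Let $d=3$, $\ell<1$, $a=0$, $b=0$ and $\nu_{t,x}=\kappa(x)\sigma$, where $\sigma$ is the uniform law on the unit sphere and $1/\kappa$ is a positive continuous probability density. Then $\mu_t=\dif x/\kappa$ is a weak solution. The random walk with step law $\sigma$ is transient. So $f:=\sum_{n\geq0}\sigma^{*n}*\chi$ is a bounded non-negative $C^2$ function, and $\sL f=-\kappa\chi$. If a martingale solution represented $\mu$, Lemma \ref{Pre}(iii) would give $T\int\chi\,\dif x\leq\|f\|_\infty$ for all $T$, which is impossible.
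\end{remark}

\section{Proof of Theorem \ref{Stable}}

Fix $T>0$ and put $v(\dif x):=\int_0^T\kappa_t(x)\mu_t(\dif x)\dif t$. This measure is locally finite by Lemma \ref{Pre}(i). By \eqref{ID},
\begin{align}\label{Poisson}
v(\Delta^{\alpha/2}f)=\mu_T(f)-\mu_0(f),\qquad f\in C_c^2(\R^d).
\end{align}
Let $\mathcal E(x):=|x|^{\alpha-d}$ if $\alpha\neq d$, and $\mathcal E(x):=\log|x|$ if $\alpha=d=1$. Up to a constant factor, $\mathcal E$ is the fundamental solution of $\Delta^{\alpha/2}$ (see e.g. \cite{Bu}). Thus the smooth function $\rho:=\mathcal E*\chi$ satisfies
\begin{align}\label{Fund}
\Delta^{\alpha/2}\rho=-c_0\chi
\end{align}
for a constant $c_0=c_0(d,\alpha)$, which is positive when $\alpha<d$.

\begin{proof}[Proof of Theorem \ref{Stable}]
(i) If $\alpha\geq d$, then $\rho(x)\to\infty$ as $|x|\to\infty$. The function $V:=\rho-\inf\rho$ satisfies $\|\sL V\|_T=|c_0|\,v(\chi)<\infty$. So Theorem \ref{Lyap} applies.

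(ii) Let $\alpha<d$ and $R\geq1$, and put $\rho_R(x):=\rho(x/R)$. Then $\rho>0$, and
\begin{align}\label{rhoR}
\Delta^{\alpha/2}\rho_R=-c_0R^{-\alpha}\chi_R,\qquad|\nabla^j\rho_R(x)|\leq C_R(1+|x|)^{\alpha-d-j},\quad j=0,1,2.
\end{align}

\emph{Necessity.} Suppose that a martingale solution represents $\mu$. By Lemma \ref{Pre}(iii) with $f=\rho_R$,
$$
c_0R^{-\alpha}\,\E\int_0^{T\wedge\tau_k}\kappa_t(X_t)\chi_R(X_t)\dif t\leq\|\rho\|_\infty.
$$
Letting $k\to\infty$, we get $v(B_R)\leq CR^\alpha$. This implies \eqref{Rd}.

\emph{Sufficiency.} Suppose that $\omega(r):=r^{-d}v(B_r)\to0$ as $r\to\infty$. For $M\geq R$ put $g_M:=\rho_R(1-\chi_M)$. By \eqref{rhoR}, $\|\nabla^jg_M\|_\infty\leq C_RM^{\alpha-d-j}$ for $j=0,1,2$. Splitting the integral at $|z|=M$, we obtain
$$
\|\Delta^{\alpha/2}g_M\|_\infty\leq C\big(M^{2-\alpha}\|\nabla^2g_M\|_\infty+M^{-\alpha}\|g_M\|_\infty\big)\leq C_RM^{-d}.
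$$
For $|x|\geq4M$ we have $\Delta^{\alpha/2}\rho_R(x)=0$, and hence
$$
|\Delta^{\alpha/2}g_M(x)|=\Delta^{\alpha/2}(\rho_R\chi_M)(x)\leq C|x|^{-d-\alpha}\int_{B_{2M}}\rho_R(y)\dif y\leq C_RM^\alpha|x|^{-d-\alpha}.
$$
Summing over dyadic annuli gives
$$
v\big(|\Delta^{\alpha/2}g_M|\big)\leq C_R\sum_{j\geq0}2^{-j\alpha}\omega(2^{j+2}M)\to0\qquad\text{as }M\to\infty.
$$

We now apply \eqref{Poisson} to $f=\rho_R\chi_M=\rho_R-g_M$ and let $M\to\infty$. The result is
$$
c_0R^{-\alpha}v(\chi_R)=\mu_0(\rho_R)-\mu_T(\rho_R).
$$
As $R\to\infty$, the right side tends to $\rho(0)-\rho(0)=0$. So in fact $v(B_R)=o(R^\alpha)$. Since $(\Delta^{\alpha/2}\chi_R)^-\leq CR^{-\alpha}\one_{B_{2R}}$, we obtain \eqref{Goal}, and Theorem \ref{Lyap} applies.

\emph{The exponent $d$.} Let $\kappa_t(x)\leq C(1+|x|)^d$. For $R\geq1$, the functions $R^{-d}\kappa\one_{B_R}$ are uniformly bounded, and they tend to zero pointwise. This gives \eqref{Rd}.

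For $\eps>0$, choose $c$ so that $\kappa(x):=c(1+|x|)^{d+\eps}$ satisfies $\int\dif x/\kappa=1$. Then $\mu_t:=\dif x/\kappa$ is a weak solution, because $\Delta^{\alpha/2}f$ is integrable with integral zero for $f\in C_c^2(\R^d)$. Here $v=T\,\dif x$, so \eqref{Rd} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorPME}]
We have $v(B_R)=\int_0^T\!\int_{B_R}u^m\,\dif x\,\dif t$. If $m\leq1$, then H\"older's inequality gives $v(B_R)\leq T|B_R|^{1-m}=o(R^d)$. In case (ii), $v$ is a finite measure. So in both situations, and also for $\alpha\geq d$, Theorem \ref{Stable} applies.

Let $m>1$ and let $\varphi$ be a probability density. By \cite[Theorems 2.1 and 2.2]{PQRV}, the $L^1$-energy solution belongs to $C(\R_+;L^1(\R^d))$, is non-negative, has mass one, and satisfies
$$
\|u(t,\cdot)\|_\infty\leq Ct^{-d/(d(m-1)+\alpha)}.
$$
Hence $\int u(t,x)^m\dif x\leq\|u(t,\cdot)\|_\infty^{m-1}$ is integrable on $(0,T)$. The weak formulation on $(0,\infty)$ therefore extends to $t=0$ and gives \eqref{ID}. Thus $u$ is a probability solution that satisfies (ii).
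\end{proof}

\end{document}
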